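\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}\newcommand{\CP}{\mathcal{P}}
\newcommand{\KK}{\mathrm{K}}\newcommand{\un}{\mathrm{u}}
\DeclareMathOperator{\Fix}{Fix}\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\kms}{KMS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

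\begin{document}

\title[Number fields from dynamics on semigroup $C^*$-algebras]{Reconstruction of number fields from the dynamics on semigroup $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $C^*$-algebra of the $ax+b$-semigroup over the integers of a number field, together with its natural dynamics, determines the field whenever the field is not CM. It suffices to know the dynamics up to cocycle conjugacy, and no subalgebra has to be specified. For a CM field we recover the maximal totally real subfield, and the field itself if that subfield is Galois. The proof shows that the core $C^*$-algebras, which parametrise equilibrium at low temperature, survive cocycle perturbation, and it reads off the field from the K-theory of their finite-dimensional representations. The method also applies to right LCM semigroups, including admissible ones that have the same $\zeta$-function.
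\end{abstract}

\maketitle

\section{Introduction}

A quantum statistical mechanical system can be studied in two directions. One can start from the system and list its equilibrium states, or one can ask how much of the data that went into the system can be recovered from it. For semigroup $C^*$-algebras the first direction is well developed. Afsar, Brownlowe, Larsen and Stammeier \cite{ABLS} showed that, for an admissible right LCM semigroup $S$, the $\kms$-states at low temperature correspond to the traces on the $C^*$-algebra of the core of $S$. Their hypotheses were relaxed in \cite{BLRS,NS}. The main arithmetic example is the $ax+b$-semigroup $R\rtimes R^\times$ over the ring of integers $R$ of a number field $K$. Its equilibrium states were found by Cuntz, Deninger and Laca \cite{CDL}. Here the role of the core is shared by the groups $J\rtimes R^*$, with one ideal $J$ for each ideal class, compare \cite[Remark~4.5]{ABLS}.

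This article takes the second direction and asks whether the system of \cite{CDL} determines $K$. The corresponding question for Bost--Connes systems was taken up by Cornelissen and Marcolli \cite{CM}. Kubota and Takeishi \cite{KT} eventually proved that the Bost--Connes $C^*$-algebra is a complete invariant of the field, and Bruce and Takeishi \cite{BT} obtained a similar result for the multiplicative action on the finite adeles.

Less is known for $ax+b$-semigroups. The $C^*$-algebra determines the Dedekind zeta function $\zeta_K$, by work of Li \cite{Li14} and of Bruce and Li \cite{BL1}. Bruce, Laca and Takeishi \cite{BLT} extracted $\zeta_K$ and further invariants from the partition functions and the topology of the $\kms$-states. However, nonisomorphic fields can have the same zeta function \cite{Per}. Bruce and Li \cite{BL2} showed that the field is determined once the canonical Cartan subalgebra is specified. We are not aware of an earlier result that recovers the field, for a general class of non-Galois fields, without such additional data.

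Our main result, Theorem~\ref{thm:main}, says that the dynamics is enough unless $K$ is a CM field. In particular, it is enough for every field with a real embedding. Moreover, the dynamics need only be known up to cocycle conjugacy. Cocycle perturbations change the Hamiltonians, the partition functions and the ground states, so none of these is available as an invariant. For CM fields our result is partial. We recover the maximal totally real subfield, and this determines $K$ when the subfield is Galois over $\Q$. The remaining CM fields are left open.

The proof has three steps. First, we show that the stabilised core algebras $\CK\otimes C^*(J\rtimes R^*)$ are quotients of the crossed product by the dynamics, and that they can be recognised after any cocycle perturbation. This step works for a general class of groupoids and applies to right LCM semigroups as well. It builds on the description of ground states in \cite{LLN} and on the crystals of \cite{LNY}, which are invariants of conjugacy.

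Second, the finite-dimensional irreducible representations of $J\rtimes R^*$ form countably many tori. These are the tori of type~I equilibrium states studied in \cite{BLT}. We use K-theory to place the first cohomology groups of almost all these tori inside a single vector space. There they appear as the congruence subgroups of the unit group modulo torsion. The idea of linking different quotients through K-theory is inspired by \cite{KT,BT}.

Third, these subgroups allow us to count periodic points of units, up to roots of unity and a bounded error. We show that the counts determine the field generated by the units. The use of the non-smooth locus of their growth rate goes back to Miles and Ward \cite{MW}. For totally imaginary fields the growth rate only detects absolute values, and we need lower order terms as well.

Section~\ref{sec:background} collects background material, and Section~\ref{sec:setting} describes the class of systems we work with. The main theorem is stated in Section~\ref{sec:main}, where it is deduced from later results, and is illustrated in Section~\ref{sec:examples}. The three steps are carried out in Sections~\ref{sec:core}, \ref{sec:counting} and~\ref{sec:field}. Section~\ref{sec:questions} lists some open problems.

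\section{Background}\label{sec:background}

\subsection{Number fields}
For a number field $K$ we write $R_K$ for the ring of integers, $R_K^\times=R_K\setminus\{0\}$ for its multiplicative monoid, and $U_K=R_K^*$ for the group of units. We put $N(a)=|N_{K/\Q}(a)|$ for $a\in K$. The field $K$ is \emph{CM} if it is a totally imaginary quadratic extension of a totally real field. In that case we let $K^\un$ be this totally real subfield, and otherwise we let $K^\un=K$. The notation is explained by the following standard fact.

\begin{lemma}\label{lem:unitfield}
The units of $K^\un$ have finite index in $U_K$. If $W\subset K^\un$ is a subgroup of finite index in $U_K$, then $\Q(W)=K^\un$.
\end{lemma}
\begin{proof}
By Dirichlet's theorem, the units of a subfield $F$ have finite index in $U_K$ if and only if each infinite place of $F$ has a single extension to $K$. This means that $[K:F]$ equals the local degree at every infinite place. That happens precisely when $F=K$, or when $K$ is CM and $F=K^\un$.
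\end{proof}

Two number fields have the same zeta function if and only if the permutation representations of the absolute Galois group of $\Q$ on their complex embeddings are isomorphic \cite{Per}. In particular, they then have the same degree.

\subsection{\texorpdfstring{$C^*$}{C*}-algebras associated to affine semigroups}
For a left cancellative monoid $S$, we let $C^*(S)$ be the full semigroup $C^*$-algebra of \cite{Li12}, with generating isometries $v_s$. A homomorphism $N\colon S\to[1,\infty)$ is called a \emph{scale}. It defines a dynamics $\sigma$ by $\sigma_t(v_s)=N(s)^{it}v_s$. The monoid is \emph{right LCM} if the intersection of two principal right ideals is empty or principal. We call a scale \emph{proper} if, for each $a\in\R$, there are only finitely many right ideals $sS$ with $N(s)\le a$. A generalised scale in the sense of \cite{ABLS} is proper whenever the core of $S$ is the group $S^*$ of invertible elements.

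By an \emph{affine semigroup over $K$} we mean a monoid $S=R_K\rtimes P$, with product $(x,a)(y,b)=(x+ay,ab)$, of one of the following two kinds:
\begin{enumerate}[(a)]
\item $P=R_K^\times$;
\item $P$ is generated by $U_K$ and a set of pairwise coprime nonzero nonunits of $R_K$.
\end{enumerate}
We always use the scale $N(x,a)=N(a)$. In case (a) we obtain the system of \cite{CDL}, which we denote by $(A_K,\sigma^K)$. In case (b), $S$ is the right LCM semigroup of an algebraic dynamical system, see \cite[Subsection~5.6]{ABLS}. Its scale is proper, and $S^*=R_K\rtimes U_K$.

We shall use the following result. It was proved in \cite{Li14} for fields with the same number of roots of unity, and in \cite{BL1} in general.

\begin{thm}[Li, Bruce--Li]\label{thm:zeta}
If $A_K\cong A_L$ as $C^*$-algebras, then $\zeta_K=\zeta_L$.
\end{thm}

\subsection{Cocycle conjugacy}
Let $\sigma$ and $\sigma'$ be strongly continuous actions of $\R$ on unital $C^*$-algebras $A$ and $A'$. They are \emph{cocycle conjugate} if there are an isomorphism $\Theta\colon A\to A'$ and a norm-continuous family of unitaries $w_t\in A'$ such that
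\[
w_{s+t}=w_s\sigma'_s(w_t)\quad\text{and}\quad\Theta\circ\sigma_t\circ\Theta^{-1}=\Ad w_t\circ\sigma'_t .
\]
They are \emph{conjugate} if one can take $w_t=1$. We write $\CK$ for the compact operators on $\ell^2(\Z)$, and call $A$ and $A'$ \emph{stably isomorphic} if $\CK\otimes A\cong\CK\otimes A'$.

\section{The setting}\label{sec:setting}

Let $\CG$ be a second countable Hausdorff \'etale groupoid whose unit space $\Omega$ is compact and totally disconnected. Let $c\colon\CG\to\R$ be a locally constant cocycle. It defines a dynamics on $C^*(\CG)$ by $\sigma_t(f)=e^{itc}f$ for $f\in C_c(\CG)$. For $\omega\in\Omega$ we write $\CG_\omega$ for the set of arrows with source $\omega$, $[\omega]$ for the orbit of $\omega$, and $\Gamma_\omega$ for its isotropy group.

\begin{definition}\label{def:gibbs}
We call $(C^*(\CG),\sigma)$ a \emph{Gibbs system} if there is a finite set $Z\subset\Omega$ of points in distinct orbits with the following properties.
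\begin{enumerate}[label=(G\arabic*)]
\item For $z\in Z$ the cocycle $c$ vanishes on $\Gamma_z$, and the function $E_z\colon[z]\to\R$ given by $E_z(r(\gamma))=c(\gamma)$ for $\gamma\in\CG_z$ has finite sublevel sets $\{E_z\le a\}$.
\item If $\omega\notin\bigcup_{z\in Z}[z]$, then $c$ is unbounded below on $\CG_\omega$.
\end{enumerate}
The groups $\Gamma_z$ with $z\in Z$ are called the \emph{core groups} of the system.
\end{definition}

\begin{proposition}\label{prop:gibbs}
\leavevmode
\begin{enumerate}[(i)]
\item Let $S$ be a countable cancellative right LCM monoid with a proper scale. Then $(C^*(S),\sigma)$ is a Gibbs system whose only core group is $S^*$.
\item The system $(A_K,\sigma^K)$ is a Gibbs system. Its core groups are the groups $J\rtimes U_K$, where $J$ runs through integral ideals representing the ideal classes.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i) we use the groupoid model recalled in \cite{NS}. The space $\Omega$ consists of the filters of principal right ideals. The arrows are the germs of the partial bijections $tx\mapsto sx$ of $S$, and $c$ takes the value $\log N(s)-\log N(t)$ on such a germ. The groupoid is Hausdorff by right cancellation. Let $z$ be the filter $\{S\}$. Its isotropy group is $S^*$, its orbit consists of the principal filters, and $E_z$ equals $\log N(s)$ at the filter generated by $sS$. So (G1) is properness. A nonprincipal filter is infinite, and therefore contains ideals $tS$ with $N(t)$ arbitrarily large. The germs of $tx\mapsto x$ then give (G2).

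For (ii), let $R=R_K$ and let $\hat R$ be its profinite completion. The group $K\rtimes K^*$ acts on the space of cosets $x+a\hat R$, where $x$ and $a$ are finite adeles. The algebra $A_K$ is the $C^*$-algebra of the restriction of the transformation groupoid to the compact open set $\Omega$ of cosets contained in $\hat R$, see \cite[Section~5]{CDL} and \cite[Section~3]{Nes}. The cocycle equals $\log N(b)$ on the arrows given by $(y,b)\in K\rtimes K^*$.

Let $Z$ consist of the points $J\hat R$. The isotropy group of $J\hat R$ is $J\rtimes U_K$. Its orbit consists of the cosets $x+I\hat R$, with $I$ an integral ideal in the class of $J$ and $x\in R/I$. The value of $E_z$ at such a coset is $\log[R:I]-\log[R:J]$. This gives (G1).

Every other point of $\Omega$ has the form $\omega=x+a\hat R$ with $a\hat R$ of infinite index in $\hat R$. So there is a strictly decreasing sequence of nonzero ideals $I_k\subset R$ with $a\in I_k\hat R$. Infinitely many of them lie in one ideal class. Their quotients $I_lI_k^{-1}$ with $l>k$ provide elements $b\in R^\times$ of arbitrarily large norm such that $a\in b\hat R$. Choose $y\in R$ with $x-y\in b\hat R$. Then $(y,b)^{-1}\omega\in\Omega$, and this arrow has $c=-\log N(b)$. This gives (G2).
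\end{proof}

Recall that a group is \emph{ICC} if all its nontrivial conjugacy classes are infinite.

\begin{remark}\label{rem:icc}
If $\Gamma$ is countable, amenable and ICC, then the regular representation of $C^*(\Gamma)$ is faithful and factorial. So $C^*(\Gamma)$ is prime, and being separable it is primitive. It is not of type~I if $\Gamma$ is infinite.

This applies to $J\rtimes U_K$ when $U_K$ is infinite, since $(x,1)$ is conjugate to every $(ux,1)$, and $(x,u)$ is conjugate to every $(x+(1-u)y,u)$. When $U_K$ is finite, we have $K^\un=\Q$. In that case $J\rtimes U_K$ is virtually abelian, so its $C^*$-algebra is of type~I.
\end{remark}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $K$ and $L$ be number fields.
\begin{enumerate}[(1)]
\item Suppose that $K$ is not CM, or that $K^\un$ is Galois over $\Q$. Then $(A_K,\sigma^K)$ and $(A_L,\sigma^L)$ are cocycle conjugate if and only if they are conjugate, if and only if $K\cong L$.
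\item If $K$ is CM and the two systems are cocycle conjugate, then $L$ is CM, $\zeta_K=\zeta_L$, and the maximal totally real subfields of $K$ and $L$ are isomorphic.
\item Let $S$ and $S'$ be any affine semigroups over $K$ and $L$, respectively. If the dynamics on $C^*(S)$ and $C^*(S')$ are cocycle conjugate, then $K^\un\cong L^\un$.
\item Let $J\subset R_K$ and $J'\subset R_L$ be nonzero ideals. If $C^*(J\rtimes U_K)$ and $C^*(J'\rtimes U_L)$ are stably isomorphic, then $K^\un\cong L^\un$.
\end{enumerate}
\end{thm}

\begin{proof}
We start with (4). By Remark~\ref{rem:icc}, the groups $U_K$ and $U_L$ are both finite or both infinite. If they are finite, then $K^\un=\Q=L^\un$. If they are infinite, then Proposition~\ref{prop:counting} supplies the hypothesis of Proposition~\ref{prop:field}, and the latter gives $K^\un\cong L^\un$.

In (3), both systems are Gibbs systems by Proposition~\ref{prop:gibbs}, and their core groups have the form considered in (4). By Corollary~\ref{cor:core}~(i) and Remark~\ref{rem:icc}, the unit groups are again both finite or both infinite. Only the second case needs an argument. There Corollary~\ref{cor:core}~(ii) provides a stable isomorphism to which (4) applies.

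Now suppose that $(A_K,\sigma^K)$ and $(A_L,\sigma^L)$ are cocycle conjugate. Then $K^\un\cong L^\un$ by (3), and $\zeta_K=\zeta_L$ by Theorem~\ref{thm:zeta}. In particular $[K:K^\un]=[L:L^\un]$. This proves (2). It also shows that $K=K^\un\cong L^\un=L$ if $K$ is not CM.

Finally, let $K$ be CM with $F=K^\un$ Galois over $\Q$. Then $K$ and $L$ correspond to quadratic characters $\chi$ and $\chi'$ of the absolute Galois group $G_F$. Since $\zeta_K=\zeta_L$, the representations of $G_\Q$ induced from $\chi$ and $\chi'$ are isomorphic. Restricting them to the normal subgroup $G_F$ shows that $\chi'$ is a conjugate of $\chi$. Hence $K\cong L$. The other implications in (1) are clear.
\end{proof}

\begin{remark}
For a field $K$ of degree at least three that is not CM, part (1) does not depend on Theorem~\ref{thm:zeta}. Indeed, once $K\cong L^\un$ is known, the only case to exclude is that $K$ is totally real and $L$ is CM. This is done by Lemma~\ref{lem:places}~(ii).
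\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Fields with the same zeta function}
The fields $\Q(\sqrt[8]{3})$ and $\Q(\sqrt[8]{48})$ are a classical example of nonisomorphic fields with the same zeta function, compare \cite{Per}. They have real embeddings. So Theorem~\ref{thm:main}~(1) shows that their systems are not cocycle conjugate. The same holds for every pair of nonisomorphic fields of which one has a real embedding, whatever other arithmetic invariants the two have in common.

\subsection{Admissible right LCM semigroups}
Let $K$ have degree $n$, let $P$ be generated by $U_K$ and $2$, and put $S_K=R_K\rtimes P$. This monoid is finitely generated. It satisfies conditions (a)--(d) of \cite[Subsection~5.6]{ABLS}, so it is admissible. Its $\zeta$-function is $(1-2^{-n(\beta-1)})^{-1}$, which depends on $n$ alone. Nevertheless, by Theorem~\ref{thm:main}~(3), nonisomorphic totally real fields of degree $n$ give dynamics on $C^*(S_K)$ that are never cocycle conjugate.

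\subsection{General cores}
Let $S$ and $S'$ be countable cancellative right LCM monoids with proper scales, and suppose that $S^*$ and $S'^*$ are amenable and ICC. If the dynamics are cocycle conjugate, then $C^*(S^*)$ and $C^*(S'^*)$ are stably isomorphic, by Proposition~\ref{prop:gibbs} and Corollary~\ref{cor:core}. In the admissible case, the simplex of low temperature $\kms$-states is the trace simplex of the core algebra \cite[Theorem~4.3]{ABLS}. Here we see that the dynamics retains the algebra itself, up to stable isomorphism.

\section{Recovering the core}\label{sec:core}

Let $\sigma$ be a dynamics on a unital $C^*$-algebra $A$. A covariant representation $(\pi,V)$, with $V_t=e^{itH}$, is \emph{semibounded} if $H$ is bounded below. We let $\CP(A,\sigma)$ be the set of kernels in $A\rtimes_\sigma\R$ of the irreducible semibounded covariant representations.

\begin{lemma}\label{lem:cocycle}
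If $(A,\sigma)$ and $(A',\sigma')$ are cocycle conjugate, then there is an isomorphism $A\rtimes_\sigma\R\to A'\rtimes_{\sigma'}\R$ that carries $\CP(A,\sigma)$ onto $\CP(A',\sigma')$.
\end{lemma}
\begin{proof}
We may assume that $A=A'$ and $\sigma_t=\Ad w_t\circ\sigma'_t$. The map $f\mapsto fw$ on $C_c(\R,A)$ extends to an isomorphism of the crossed products. Under it, a covariant pair $(\pi,V')$ for $\sigma'$ corresponds to the pair $(\pi,V)$ with $V_t=\pi(w_t)V'_t$. Let $H$ and $H'$ be the generators of $V$ and $V'$. By symmetry, it suffices to show that $H$ is bounded below if $H'$ is.

We smooth the cocycle as in \cite{Kis}. Put $y=\int g(s)w_s\,ds$, where $g$ is a smooth probability density supported so close to $0$ that $y$ is invertible. The function
\[
t\mapsto V_t\pi(y)V_t'^*=\pi\Bigl(\int g(s)w_{t+s}\,ds\Bigr)
\]
is differentiable in norm, and so is its pointwise inverse. It follows that $\pi(y)$ maps the domain of $H'$ onto the domain of $H$, and that $\pi(y)^{-1}H\pi(y)=H'+D$ for a bounded operator $D$. By the Neumann series, every point in the spectrum of $H$ lies within distance $\|D\|$ of the spectrum of $H'$.
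\end{proof}

\begin{proposition}\label{prop:semibounded}
Let $(A,\sigma)$ be a Gibbs system. For every $(z,e)\in Z\times\R$ there is a surjective $*$-homomorphism
\[
\Pi_{z,e}\colon A\rtimes_\sigma\R\to\CK(\ell^2[z])\otimes C^*(\Gamma_z).
\]
The set $\CP(A,\sigma)$ consists of the ideals $I(z,e,Q)=\Pi_{z,e}^{-1}(\CK(\ell^2[z])\otimes Q)$, where $Q$ is a primitive ideal of $C^*(\Gamma_z)$. Moreover, $I(z,e,Q)\subset I(z',e',Q')$ if and only if $(z,e)=(z',e')$ and $Q\subset Q'$.
\end{proposition}
\begin{proof}
For each $x\in[z]$ choose an arrow $\gamma_x$ from $z$ to $x$, with $\gamma_z=z$. Write $\mathbf e_{xy}$ for the matrix units and $u_g$ for the canonical unitaries of $C^*(\Gamma_z)$. The formula
\[
\pi_z(f)=\sum_{x,y\in[z]}\sum_{g\in\Gamma_z}f(\gamma_xg\gamma_y^{-1})\,\mathbf e_{xy}\otimes u_g\qquad(f\in C_c(\CG))
\]
defines a $*$-homomorphism from $A$ to the multiplier algebra of $\CK(\ell^2[z])\otimes C^*(\Gamma_z)$. Since $c(\gamma_xg\gamma_y^{-1})=E_z(x)-E_z(y)$, it forms a covariant pair with the unitaries $\exp(it(E_z+e))\otimes1$. Let $\Pi_{z,e}$ be the integrated form of this pair.

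The image of $\Pi_{z,e}$ is the closed span of the elements $\pi_z(f)(k(E_z+e)\otimes1)$ with $k\in C_c(\R)$. By (G1), $k(E_z+e)$ has finite rank, so the image lies in $\CK(\ell^2[z])\otimes C^*(\Gamma_z)$. Since $C(\Omega)$ separates points, the image contains each $\mathbf e_{yy}\otimes1$. Multiplying by indicator functions of compact open bisections, we obtain each $\mathbf e_{xy}\otimes u_g$. So $\Pi_{z,e}$ is surjective. Composing it with irreducible representations of $C^*(\Gamma_z)$ shows that every $I(z,e,Q)$ belongs to $\CP(A,\sigma)$.

Conversely, let $(\pi,V)$ be an irreducible covariant pair on $\CH$ with generator $H\ge a$. Let $\mathsf P$ be the spectral measure of $\pi|_{C(\Omega)}$. It commutes with $V$. Let $\CH_b$ be the spectral subspace of $H$ for $(-\infty,b]$. If $D$ is a compact open bisection on which $c$ has the constant value $d$, then $\pi(1_D)\CH_b\subset\CH_{b+d}$. So $\mathsf P(s(D))$ vanishes on $\CH_b$ when $d<a-b$. By (G2), countably many such sets $s(D)$ cover the complement of $\bigcup_{z\in Z}[z]$. As $b$ is arbitrary, $\mathsf P$ is concentrated on the countable set $\bigcup_{z\in Z}[z]$. Each projection $\mathsf P([z])$ commutes with $\pi$ and $V$, so $\mathsf P([z])=1$ for one $z\in Z$.

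For an arrow $\gamma$ with source in $[z]$, put $T_\gamma=\pi(1_D)\mathsf P(\{s(\gamma)\})$, where $D$ is a compact open bisection containing $\gamma$. This does not depend on $D$. It is a partial isometry from $\mathsf P(\{s(\gamma)\})\CH$ onto $\mathsf P(\{r(\gamma)\})\CH$, it is multiplicative in $\gamma$, and $V_tT_\gamma V_t^*=e^{itc(\gamma)}T_\gamma$. The operators $T_{\gamma_x}$ identify $\CH$ with $\ell^2[z]\otimes\mathsf P(\{z\})\CH$. Under this identification
\[
\pi=(\mathrm{id}\otimes\rho)\circ\pi_z\quad\text{and}\quad V_t=\exp(itE_z)\otimes V^0_t,
\]
where $\rho(u_g)=T_g$ and $V^0$ commutes with $\rho$. Thus $1\otimes V_t^0$ commutes with $\pi$ and $V$. By irreducibility, $V^0_t=\exp(ite)$ for some $e\in\R$, and $\rho$ is irreducible. So the kernel of the pair is $I(z,e,\ker\rho)$.

For the last claim, note that the crossed product contains $C(\Omega)\otimes C^*(\R)=C_0(\Omega\times\R)$. The intersection of $I(z,e,Q)$ with this subalgebra consists of the functions that vanish on $\{(x,E_z(x)+e)\mid x\in[z]\}$. These sets are closed by (G1), and they are disjoint for distinct pairs $(z,e)$. So an inclusion of ideals forces $(z,e)=(z',e')$, and it is then equivalent to $Q\subset Q'$.
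\end{proof}

\begin{corollary}\label{cor:core}
Suppose that two Gibbs systems, with core groups $(\Gamma_z)_{z\in Z}$ and $(\Gamma_{z'})_{z'\in Z'}$, are cocycle conjugate.
\begin{enumerate}[(i)]
\item Every primitive quotient of some $C^*(\Gamma_z)$ is stably isomorphic to a primitive quotient of some $C^*(\Gamma_{z'})$.
\item If all the algebras $C^*(\Gamma_z)$ and $C^*(\Gamma_{z'})$ are primitive, then each $C^*(\Gamma_z)$ is stably isomorphic to some $C^*(\Gamma_{z'})$.
\end{enumerate}
\end{corollary}
\begin{proof}
The isomorphism of Lemma~\ref{lem:cocycle} carries each ideal $I(z,e,Q)$ onto an ideal of the same form. This gives (i). In (ii), the ideals $I(z,e,0)$ are exactly the minimal elements of $\CP(A,\sigma)$, and likewise for the second system. So they correspond to each other.
\end{proof}

\section{The counting formula}\label{sec:counting}

Throughout this section $K$ is a number field whose unit group $U=U_K$ is infinite, and $J\subset R_K$ is a nonzero ideal. Let $\mu\subset U$ be the group of roots of unity, $m=|\mu|$, and $\Lambda=U/\mu$. We write $\bar u$ for the image of $u\in U$ in $\Lambda$. Put $\Gamma=J\rtimes U$ and
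\[
C=C^*(\Gamma)=C(T)\rtimes U,
\]
where the torus $T$ is the Pontryagin dual of $J$. A prime on any of these symbols refers to the corresponding object for a second field $L$ with infinite unit group.

For $u\in U\setminus\{1\}$, the set $\Fix(u)\subset T$ of fixed points is dual to $J/(1-u)J$, so it has $N(1-u)$ elements. The function that we aim to recover from $C$ is
\[
F(u)=\sum_{\zeta\in\mu}N(1-\zeta u)\qquad(u\in U\setminus\mu).
\]

\subsection{Tori of representations}
Let $O\subset T$ be a finite orbit of $U$, with stabiliser $U_O$. There are only finitely many orbits of a given size $d$, because they all lie in $\Fix(u^d)$ for any $u$ of infinite order. We call $O$ \emph{regular} if $U_O\cap\mu=\{1\}$. The orbits that are not regular lie in the finite set $\bigcup_{\zeta\in\mu\setminus\{1\}}\Fix(\zeta)$. There are infinitely many regular orbits, since every torsion point of $T$ has a finite orbit.

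Restriction to $O$ gives a quotient
\[
C(O)\rtimes U\cong M_{|O|}(C(\widehat{U_O}))
\]
of $C$. So every connected component $X$ of $\widehat{U_O}$ gives a surjection $q_X\colon C\to M_{|O|}(C(X))$. We call these components, as $O$ varies, the \emph{tori} of $C$. Every irreducible representation of $C$ of finite dimension $d$ restricts on $C(T)$ to a representation supported on one finite orbit. Hence it factors through exactly one $q_X$, and the orbit has size $d$.

If $O$ is regular, then $U_O$ maps isomorphically onto a subgroup $\Lambda_O$ of finite index in $\Lambda$. In that case $O$ has a single torus $X$, with $H^1(X;\Z)=\Lambda_O$, and we write $q_O$ for $q_X$.

\begin{lemma}\label{lem:tori}
Consider the ideals $I$ of $\CK\otimes C$ such that $(\CK\otimes C)/I\cong\CK\otimes C(Y)$ for some nonempty compact connected Hausdorff space $Y$. The minimal ideals with this property are precisely the ideals $\CK\otimes\ker q_X$.
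\end{lemma}
\begin{proof}
Write $I=\CK\otimes I_0$. The unital algebra $C/I_0$ is a corner of $\CK\otimes C(Y)$. As $Y$ is connected, all its irreducible representations have the same finite dimension $d$. So $C/I_0$ is a quotient of the finite direct sum of the algebras $M_d(C(X))$, taken over the tori of the orbits of size $d$. Its spectrum is connected, so it is a quotient of one summand. Thus $I_0\supset\ker q_X$ for some $X$. The ideals $\ker q_X$ have disjoint hulls, so none contains another.
\end{proof}

\subsection{Linking the tori through K-theory}
For a torus $X$ we have the rank $\KK^0(X)\to\Z$ and the determinant $\det\colon\KK^1(X)\to H^1(X;\Z)$. The latter sends a unitary matrix function to the homotopy class of its determinant.

\begin{lemma}\label{lem:K}
There are homomorphisms $\tau\colon\KK_0(C)\to\Q$ and $\lambda\colon\KK_1(C)\to\Lambda\otimes\Q$ such that, for every regular orbit $O$,
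\[
\rk\circ\,(q_O)_*=|O|\,\tau\quad\text{and}\quad\det\circ\,(q_O)_*=|O|\,\lambda .
\]
Moreover, $\tau([1])=1$ and $\lambda([u])=\bar u$ for $u\in U$.
\end{lemma}
\begin{proof}
Let $p\colon\Gamma\to\Lambda\subset C^*(\Lambda)=C(\hat\Lambda)$ be the quotient map. A unitary representation $\rho$ of $\Gamma$ of dimension $d$ gives a $*$-homomorphism $\rho\otimes p\colon C\to M_d(C(\hat\Lambda))$, $g\mapsto\rho(g)\otimes p(g)$.

Let $\rho_O$ be the representation on $\ell^2(O)$ in which $J$ acts by multiplication and $U$ by permutations. Choose a point of $O$ and elements $t_x\in U$ that move it to $x\in O$. Then $q_O(u)=\sum_x\mathbf e_{ux,x}\otimes p(t_{ux}^{-1}ut_x)$ for $u\in U$. Conjugating by the diagonal matrix with entries $p(t_x)$ shows that $q_O$, followed by the inclusion $C^*(\Lambda_O)\subset C^*(\Lambda)$, is unitarily equivalent to $\rho_O\otimes p$. So we may compute ranks and determinants using $(\rho_O\otimes p)_*$.

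Choose a splitting $U=\mu\times\Lambda_0$ and put $\Gamma_0=J\rtimes\Lambda_0$, so that $\Gamma/\Gamma_0=\mu$. Let $\chi$ be a character of $\mu$, viewed as a character of $\Gamma$. Since $O$ is regular, some $\theta\in\hat\Lambda$ agrees with $\chi$ on $U_O$. Then $\rho_O\otimes\chi$ and $\rho_O\otimes\theta$ are conjugate by a diagonal unitary. As $\hat\Lambda$ is connected, we get $(\rho_O\otimes\chi\otimes p)_*=(\rho_O\otimes p)_*$.

Let $\iota\colon C\to M_m(C^*(\Gamma_0))$ be the embedding defined by a choice of coset representatives. Restricting to $\Gamma_0$ and inducing back to $\Gamma$ is the same as tensoring with $\bigoplus_\chi\chi$. Therefore
\begin{equation}\label{eq:transfer}
m\,(\rho_O\otimes p)_*=\bigl((\rho_O\otimes p)|_{\Gamma_0}\bigr)_*\circ\iota_* .
\end{equation}

The group $\Gamma_0$ is amenable, and it has a classifying space $M$ that is a torus bundle over a torus. So the assembly map $\KK_*(M)\to\KK_*(C^*(\Gamma_0))$ is surjective \cite{HK}. This map is the Kasparov product with the class $[\mathcal L]\in\KK_0(C(M)\otimes C^*(\Gamma_0))$ of the Mishchenko bundle, see \cite{Lan}. Pushing $\mathcal L$ forward along $(\rho_O\otimes p)|_{\Gamma_0}$ gives the tensor product of $(p|_{\Gamma_0})_*\mathcal L$ with the flat bundle $E$ over $M$ defined by $\rho_O$. By Chern--Weil theory, $[E]-|O|$ is a torsion element of $\KK^0(M)$. Since $\KK^*(\hat\Lambda)$ is torsion-free, it follows that
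\[
\bigl((\rho_O\otimes p)|_{\Gamma_0}\bigr)_*=|O|\,(p|_{\Gamma_0})_* .
\]
Inserting this into \eqref{eq:transfer} gives $m\,(\rho_O\otimes p)_*=|O|\sum_\chi(\chi\otimes p)_*$. So we can take
\[
\tau=\frac1m\sum_\chi\rk\circ\,(\chi\otimes p)_*,\qquad\lambda=\frac1m\sum_\chi\det\circ\,(\chi\otimes p)_* .
\]
These maps have the stated values on $[1]$ and $[u]$.
\end{proof}

\begin{proposition}\label{prop:counting}
Suppose that $C$ and $C'$ are stably isomorphic. Then there are a rational number $\kappa>0$, a torsion-free subgroup $W\subset U$ of finite index, and an injective homomorphism $\vartheta\colon W\to U'$ with image of finite index, such that
\begin{equation}\label{eq:counting}
\sup_{u\in W\setminus\{1\}}\bigl|F(u)-\kappa F'(\vartheta(u))\bigr|<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Let $\Theta\colon\CK\otimes C\to\CK\otimes C'$ be an isomorphism. By Lemma~\ref{lem:tori}, it induces a bijection $X\mapsto X'$ between the tori, together with isomorphisms $\CK\otimes C(X)\to\CK\otimes C(X')$. After discarding finitely many tori on each side, we obtain a bijection $O\mapsto O'$ between cofinite sets $\mathcal O$ and $\mathcal O'$ of regular orbits.

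An isomorphism $\CK\otimes C(X)\to\CK\otimes C(X')$ acts on K-theory by a homeomorphism followed by multiplication with a line bundle, see \cite[Chapter~5]{RW}. Multiplication with a line bundle preserves the rank. It also preserves the determinant, since the latter can be computed by restricting to loops, over which line bundles are trivial. So Lemma~\ref{lem:K} yields isomorphisms $h_O\colon\Lambda_O\to\Lambda'_{O'}$ such that
\[
|O|\,\tau=|O'|\,\tau'\circ\Theta_*\quad\text{and}\quad|O|\,h_O\circ\lambda=|O'|\,\lambda'\circ\Theta_*\qquad(O\in\mathcal O).
\]
Here we have extended $h_O$ to a linear isomorphism $\Lambda\otimes\Q\to\Lambda'\otimes\Q$.

Evaluating the first identity at $[1]$ gives $|O|=\kappa|O'|$, where $\kappa=\tau'(\Theta_*[1])$ does not depend on $O$. The second identity becomes $h_O\circ\lambda=\kappa^{-1}\lambda'\circ\Theta_*$. The image of $\lambda$ spans $\Lambda\otimes\Q$, so $h=h_O$ does not depend on $O$ either. Thus a single linear isomorphism $h$ satisfies
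\begin{equation}\label{eq:match}
h(\Lambda_O)=\Lambda'_{O'}\quad\text{and}\quad|O|=\kappa|O'|\qquad\text{for all }O\in\mathcal O .
\end{equation}
Fix $O_0\in\mathcal O$ and let $W=U_{O_0}$. Let $\vartheta\colon W\to U'_{O_0'}$ be the isomorphism that lifts $h$.

For $u\in U\setminus\mu$, the number $F(u)$ counts the pairs $(\zeta,x)\in\mu\times T$ with $\zeta ux=x$. Such a point $x$ lies in the finite invariant set $\Fix(\zeta u)$, so its orbit is finite. A point in a regular orbit $O$ occurs in exactly one pair if $\bar u\in\Lambda_O$, and in none otherwise. Only finitely many points lie in finite orbits outside $\mathcal O$. Hence
\[
F(u)-\sum_{O\in\mathcal O,\ \bar u\in\Lambda_O}|O|
\]
is bounded independently of $u$. The same holds for $F'$, and \eqref{eq:match} gives \eqref{eq:counting}.
\end{proof}

\section{Reconstruction of the field}\label{sec:field}

We keep the notation of Section~\ref{sec:counting}. The rest of the argument involves no operator algebras.

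\begin{proposition}\label{prop:field}
If there exist $\kappa$, $W$ and $\vartheta$ as in Proposition~\ref{prop:counting}, then $K^\un\cong L^\un$.
\end{proposition}

The idea is to expand $F$ as a sum of characters of $W$. The leading terms give the absolute values of the embeddings of $K$. The terms that involve two places give their arguments.

We first normalise $W$. Let $\Sigma$ and $\Sigma'$ be the sets of complex embeddings of $K$ and $L$. We regard $\eta\in\Sigma$ as a character $W\to\C^\times$, and $\eta'\in\Sigma'$ as the character $\eta'\circ\vartheta$. Replacing $W$ by the subgroup of its $k$-th powers for a suitable $k$, we may assume the following:
\begin{itemize}
\item $W\subset K^\un$ and $\vartheta(W)\subset L^\un$;
\item the values of all these characters generate a torsion-free subgroup of $\C^\times$.
\end{itemize}
In particular, real embeddings take positive values on $W$. The characters generate a torsion-free abelian group, which we write additively and embed in its rational span $V$. Complex conjugation acts linearly on $V$. So every element of $V$ is the sum of an \emph{even part} and an \emph{odd part}.

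It suffices to prove the following statement:
\begin{equation}\label{eq:goal}
\eta'\in\Q^\times\eta\ \text{ in }V\quad\text{for some }\eta\in\Sigma\text{ and }\eta'\in\Sigma'.
\end{equation}
Indeed, this gives nonzero integers $k,l$ with $\eta(u^k)=\eta'(\vartheta(u)^l)$ for all $u\in W$. Then $\eta(K^\un)=\eta'(L^\un)$ by Lemma~\ref{lem:unitfield}.

The groups $U$ and $U'$ have the same rank, so $K$ and $L$ have the same number $s\ge2$ of infinite places. Choose embeddings $\eta_1,\dots,\eta_s$ representing the places of $K$. Put $\ell_i=d_i\log|\eta_i|$, where $d_i\in\{1,2\}$ is the local degree. By Dirichlet's theorem, the $\ell_i$ are linear forms on $W\otimes\R$ whose only relation, up to scalars, is $\sum_i\ell_i=0$. Define $\eta_i'$ and $\ell'_i$ in the same way for $L$. A \emph{chamber} is a connected component of the complement of all the hyperplanes $\ker\ell_i$ and $\ker\ell'_i$.

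For $I\subset\Sigma$, put $\eta_I=\sum_{\eta\in I}\eta\in V$. The \emph{weight} of $I$ is the character
\[
\wt_I\colon\mu\to\C^\times,\qquad\wt_I(\zeta)=\prod_{\eta\in I}\eta(\zeta).
\]
Note that $\wt_I(-1)=(-1)^{|I|}$, and that a pair of complex conjugate embeddings has trivial weight. For a character $\varepsilon$ of $\mu$, let $M_\varepsilon$ be the multiset $\{\eta_I\mid\wt_I=\varepsilon\}$.

For $u\in W$ in a chamber $D$, the set $I_D=\{\eta\in\Sigma\mid|\eta(u)|>1\}$ depends only on $D$. Let $\varepsilon(D)$ be its weight. If $K$ is totally imaginary, then $\varepsilon(D)=1$. Otherwise $\mu=\{\pm1\}$, and $\varepsilon(D)$ records the parity of the number of real places with $\ell_i>0$ on $D$. We define $M'_\varepsilon$, $I'_D$ and $\varepsilon'(D)$ for $L$ in the same way. For multisets in $V$, we write $M\approx M'$ if every nonzero element has the same multiplicity in both.

\begin{lemma}\label{lem:chambers}
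For every chamber $D$ we have $M_{\varepsilon(D)}\approx M'_{\varepsilon'(D)}$ and $\eta_{I_D}=\eta'_{I'_D}$.
\end{lemma}
\begin{proof}
Let $u\in W\cap D$ and $\zeta\in\mu$. Then
\begin{equation}\label{eq:expand}
N_{K/\Q}(1-\zeta u)=\sum_{I\subset\Sigma}\wt_I(-\zeta)\,\eta_I(u).
\end{equation}
Take the factor $-\eta(\zeta u)$ out of $1-\eta(\zeta u)$ for each $\eta\in I_D$. What remains is a product of numbers with positive real part that are permuted by conjugation, so it is positive. Since $\eta_{I_D}(u)>0$, the sign of \eqref{eq:expand} is $\varepsilon(D)(-\zeta)$. Summing the absolute values over $\zeta$ and using orthogonality of characters, we obtain
\[
F(u)=m\sum_{\chi\in M_{\varepsilon(D)}}\chi(u),
\]
where the sum is taken with multiplicities. Consequently, on $W\cap D$,
\[
F-\kappa F'\circ\vartheta=\sum_\chi n_\chi\,\chi .
\]
Here $n_\chi$ is $m$ times the multiplicity of $\chi$ in $M_{\varepsilon(D)}$, minus $\kappa m'$ times its multiplicity in $M'_{\varepsilon'(D)}$.

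A nontrivial character in the group generated by $\Sigma$ and $\Sigma'$ has torsion-free image, so its kernel has infinite index in $W$. We can therefore choose $u\in W\cap D$ at which the distinct characters among the $\eta_I$ and $\eta'_{I'}$ take distinct values.

The sequence $k\mapsto\sum_\chi n_\chi\chi(u)^k$, for $k\ge1$, is bounded by \eqref{eq:counting}. Its terms lie in $\Z+\kappa\Z$, so it takes only finitely many values. It satisfies a linear recurrence, so it is eventually periodic, say with period $l$. The invertibility of Vandermonde matrices now gives $\chi(u)^l=1$ whenever $n_\chi\ne0$. For such $\chi$ we get $\chi(u)=1=\eta_\emptyset(u)$, and hence $\chi=0$. Thus $n_\chi=0$ for all $\chi\ne0$.

The character $\eta_{I_D}$ is nonzero and has multiplicity one in $M_{\varepsilon(D)}$. It is the unique element of $M_{\varepsilon(D)}$ with the largest modulus at $u$. The same holds for $\eta'_{I'_D}$ in $M'_{\varepsilon'(D)}$. So these two characters are equal, and $m=\kappa m'$. The lemma follows.
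\end{proof}

We have $F'(u^{-1})=F'(u)$. So we are free to replace $\vartheta$ by $u\mapsto\vartheta(u)^{-1}$, which changes the sign of every $\ell'_i$.

\begin{lemma}\label{lem:places}
After renumbering the places of $L$ and possibly inverting $\vartheta$, the following hold.
\begin{enumerate}[(i)]
\item We have $\ell_i=\ell'_i$ for all $i$.
\item We have $d_i=d_i'$ for all $i$, unless one field is real quadratic and the other is totally imaginary of degree four.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking logarithms in $\eta_{I_D}=\eta'_{I'_D}$ for all $D$ gives
\[
\sum_i\max(\ell_i,0)=\sum_i\max(\ell'_i,0).
\]
If $s=2$, this says $|\ell_1|=|\ell'_1|$, and (i) can be arranged for either numbering. If $s\ge3$, the hyperplanes $\ker\ell_i$ are distinct. Their union is the non-smooth locus of the left-hand side, and the derivative jumps by $\pm\ell_i$ across $\ker\ell_i$. So $\ell'_i=\pm\ell_i$ after renumbering. The relation $\sum_i\ell'_i=0$ forces all the signs to be equal. This proves (i).

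Suppose that $K$ has a real place. Then $\mu$ has two characters, $1$ and $\mathrm{sgn}$. We have $M_1\not\approx M_{\mathrm{sgn}}$, since otherwise \eqref{eq:expand} would make $N_{K/\Q}(1-u)$ constant on $W$, whereas it is unbounded. So Lemma~\ref{lem:chambers} gives
\begin{equation}\label{eq:parity}
\varepsilon(D_1)\ne\varepsilon(D_2)\iff\varepsilon'(D_1)\ne\varepsilon'(D_2)
\end{equation}
for any two chambers. Indeed, the forward implication is what we have just seen, and it is vacuous if $K$ is totally imaginary. The reverse implication follows by symmetry.

If $s\ge3$, take chambers that are separated only by $\ker\ell_i$. Their weights $\varepsilon$ differ if and only if $d_i=1$. So \eqref{eq:parity} gives $d_i=d'_i$.

If $s=2$, there are two chambers, and their weights $\varepsilon$ differ if and only if $K$ has exactly one real place. By \eqref{eq:parity}, this holds for both fields or for neither. If it holds for both, we choose the numbering that matches the real places. If it holds for neither, each field is real quadratic or totally imaginary of degree four.
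\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
We number the places as in Lemma~\ref{lem:places}. If $d_i=d'_i=1$ for some $i$, then $\ell_i=\ell'_i$ says that $\eta_i=\eta'_i$, and \eqref{eq:goal} holds. So we may assume that either both fields are totally imaginary, or $s=2$ and one field is real quadratic while the other is totally imaginary.

\smallskip
\emph{Notation.} For a totally imaginary field $K$, put
\[
a_i=\tfrac12(\eta_i+\bar\eta_i),\qquad b_i=\tfrac12(\eta_i-\bar\eta_i).
\]
For a real quadratic field, put $a_i=\frac12\eta_i$ and $b_i=0$. In both cases $2a_i$ is the character $\exp\ell_i$. Define $a_i'$ and $b'_i$ likewise. Then $a_i=a'_i$, and the only relation among the $a_i$, up to scalars, is $\sum_ia_i=0$.

Let $K$ be totally imaginary. If $m>2$, choose one embedding from each conjugate pair of embeddings of $\Q(\mu)$. Replacing $\eta_i$ by $\bar\eta_i$ where necessary, we may assume that every $\eta_i$ restricts to a chosen embedding. Write $i\sim j$ if $\eta_i$ and $\eta_j$ agree on $\mu$. We claim that
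\begin{equation}\label{eq:sumzero}
\sum_{i\in\mathcal C}b_i=0\quad\text{for every equivalence class }\mathcal C\qquad(m>2).
\end{equation}
Indeed, $\prod_{i\in\mathcal C}\eta_i(u)$ is the image of $N_{K/\Q(\mu)}(u)$ under an embedding, so it is a unit of a cyclotomic field. Its ratio to its complex conjugate is a root of unity. By our normalisation of $W$, this ratio is $1$.

For $i\ne j$, consider the sets of trivial weight that consist of one embedding from $\{\eta_i,\bar\eta_i\}$ and one from $\{\eta_j,\bar\eta_j\}$. The odd parts of the corresponding characters form the multiset
\begin{equation}\label{eq:B}
B_{ij}=\begin{cases}
\{\pm b_i\pm b_j\}&\text{if }m=2,\\
\{\pm(b_i-b_j)\}&\text{if }m>2\text{ and }i\sim j,\\
\emptyset&\text{if }m>2\text{ and }i\not\sim j.
\end{cases}
\end{equation}
In general, the even part of $\eta_I$ is $\sum_in_ia_i$, where $n_i=|I\cap\{\eta_i,\bar\eta_i\}|$. It determines $(n_1,\dots,n_s)\in\{0,1,2\}^s$ up to adding a constant vector. We use the same notation, with primes, for $L$.

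Write $[b]$ for the class of $b\in V$ modulo sign. The multiset $\{\pm b_i\pm b_j\}$ determines the unordered pair $[b_i+b_j],[b_i-b_j]$. Taking the half-sum and half-difference of representatives, we see that it determines the unordered pair $[b_i],[b_j]$.

\smallskip
\emph{Case 1: $s\ge3$.} Both fields are totally imaginary, so $M_1\approx M'_1$. Fix $i\ne j$.

If $s\ge4$, choose a third index $k$ and consider the elements of $M_1$ with even part $a_i+a_j+2a_k$. The corresponding vector $n$ has both $0$ and $2$ among its entries, so it is the only possible one. If $s=3$, consider the elements with even part $a_i+a_j$. Up to order, the possible vectors are $(1,1,0)$ and $(2,2,1)$. The second does not occur in $M_1$, because sets of odd cardinality have nontrivial weight.

In both cases the even part is nonzero, and the odd parts of these elements form $B_{ij}$. Hence
\[
B_{ij}=B'_{ij}\quad\text{for all }i\ne j .
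\]
Comparing cardinalities in \eqref{eq:B}, we see that $m=2$ if and only if $m'=2$.

Suppose that $m=m'=2$. In the free abelian group on the sign classes we have $[b_i]+[b_j]=[b'_i]+[b'_j]$ for all $i\ne j$. The three equations with $i,j\le3$ give $[b_1]=[b'_1]$.

Suppose that $m,m'>2$. Then $K$ and $L$ define the same equivalence relation. Let $\mathcal C$ be the class of $1$, and put $x_i=b_i-b_1$ and $x'_i=b'_i-b'_1$ for $i\in\mathcal C$. We have $x'_i=\pm x_i$ and $x'_i-x'_j=\pm(x_i-x_j)$. If $x'_i=x_i$ and $x'_j=-x_j$, then $x_i+x_j=\pm(x_i-x_j)$, so $x_i=0$ or $x_j=0$. Hence there is a single sign $\delta$ with $x'_i=\delta x_i$ for all $i\in\mathcal C$. Summing over $\mathcal C$ and using \eqref{eq:sumzero} gives $b'_1=\delta b_1$.

So in either case $\eta'_1=a_1\pm b_1$ is $\eta_1$ or $\bar\eta_1$, and \eqref{eq:goal} holds.

\smallskip
\emph{Case 2: $s=2$.} Fix a chamber $D$. We claim that the nonzero elements of $M_{\varepsilon(D)}$ with even part $0$ are exactly the nonzero elements of $\{\pm b_1\pm b_2\}$, with multiplicities.

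If $K$ is real quadratic, then $M_{\varepsilon(D)}=\{\eta_1,\eta_2\}$, and both collections are empty. If $K$ is totally imaginary, the possible vectors $n$ are $(0,0)$, $(1,1)$ and $(2,2)$. The first and last give the zero character, and the second gives $B_{12}$. This proves the claim for $m=2$. For $m>2$, equation \eqref{eq:sumzero} gives $b_1+b_2=0$ if $1\sim2$, and $b_1=b_2=0$ if $1\not\sim2$. So the claim again follows from \eqref{eq:B}.

The claim holds for $L$ as well. By Lemma~\ref{lem:chambers}, the multisets $\{\pm b_1\pm b_2\}$ and $\{\pm b'_1\pm b'_2\}$ have the same nonzero elements. Both have four elements, so they are equal. Thus $b'_1=\pm b_1$ or $b'_1=\pm b_2$. Since $a'_1=a_1=-a_2$, we obtain
\[
a'_1+b'_1=a_1\pm b_1\quad\text{or}\quad a'_1+b'_1=-(a_2\mp b_2).
\]
The left-hand side is $\eta_1'$ or $\frac12\eta'_1$. The right-hand side is a nonzero rational multiple of an element of $\Sigma$. So \eqref{eq:goal} holds.
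\end{proof}

\section{Open questions}\label{sec:questions}

\begin{question}
Does $(A_K,\sigma^K)$ determine $K$ for every CM field?
\end{question}

By Theorem~\ref{thm:main}, a counterexample would consist of two CM extensions of one non-Galois totally real field with the same zeta function. Our method only uses the action of the units. For a CM field, a subgroup of finite index in the unit group lies in the real subfield, so a positive answer would need a further invariant.

\begin{question}
Is the dynamics necessary? That is, are there nonisomorphic fields $K$ and $L$ with $A_K\cong A_L$?
\end{question}

If such fields exist and are not CM, then Theorem~\ref{thm:main} shows that no isomorphism $A_K\to A_L$ can intertwine the dynamics, even up to a cocycle.

\begin{question}
Corollary~\ref{cor:core} applies to many right LCM semigroups whose core is not metabelian. For which of them, for instance among those arising from self-similar actions, does the dynamics determine the core up to commensurability?
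\end{question}

\end{document}
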